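\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}
\numberwithin{equation}{section}
\title{Necessary and sufficient conditions for the strong asymptotic freeness of Wigner and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which independent Wigner matrices are strongly asymptotically free from deterministic matrices. The entries are only assumed to be independent and, off the diagonal, centred with variance $1/n$. Strong asymptotic freeness holds in probability if and only if the largest entry tends to $0$ and the Euclidean norms of the rows tend uniformly to $1$. For corners of infinite arrays, it holds almost surely if and only if a Lindeberg condition holds at the level $(\log n)^{-1/2}$. Under the same conditions, the spectrum of every Hermitian polynomial is close in Hausdorff distance to that of its free model. The proofs rest on a deviation inequality, with an exponent of optimal order, for bounded entries, arbitrary variance profiles and matrix coefficients.
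\end{abstract}

\section{Introduction}

Since the work of Voiculescu \cite{V}, polynomials in large independent random matrices have been described by means of free probability. We use the following standard notions, for which we refer to \cite{VDN}.
\begin{itemize}
\item A $C^*$-probability space $(\mathcal A,\tau)$ is here a unital $C^*$-algebra with a faithful tracial state. An example is $M_n=M_n(\C)$ with its normalized trace $\tr$. By faithfulness, the spectrum $\spec(y)$ of a self-adjoint element $y$ is the support of its distribution.
\item Unital subalgebras are free if $\tau$ vanishes on every product of centred elements in which neighbours come from different subalgebras. A semicircular system is a free family of self-adjoint elements with the standard semicircle law.
\item A sequence of tuples converges strongly if both the trace and the norm of every $*$-polynomial converge to those of the limiting tuple.
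\end{itemize}

Haagerup and Thorbj{\o}rnsen \cite{HT} proved that independent G.U.E.\ matrices converge strongly to a semicircular system. This was extended to other Wigner matrices in \cite{S,CD,A}, and Male \cite{M} added deterministic matrices in the G.U.E.\ case. Belinschi and Capitaine \cite{BC} treated Wigner and deterministic matrices together, and showed that a Hermitian polynomial has no eigenvalue away from the spectrum of its free model. They assume that the entries have independent real and imaginary parts of equal variance, bounded third moments, and tails dominated on average by a variable with a finite fourth moment.

The theory of Bandeira, Boedihardjo and van Handel \cite{BBvH} and of Brailovskaya and van Handel \cite{BvH}, made two-sided in \cite{BCSvH}, covers sparse and dependent entries at the cost of logarithmic factors. For normalized matrices with independent entries bounded by $R$, it requires $R^2(\log n)^4\to0$. Recently Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} reached the optimal logarithmic threshold in the upper bound for the norm of a centred Gaussian series, and announced further work on non-Gaussian sums. For the extreme eigenvalues of a single matrix, sharp conditions are known for i.i.d.\ entries \cite{BY,LY} and for Erd\H{o}s--R\'enyi graphs \cite{BBK,ADK,TY}. In this paper we find the exact conditions for polynomials in Wigner and deterministic matrices.

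\medskip
We work with the following models.
\begin{itemize}
\item A \emph{deterministic family} is a sequence of tuples $A_n=(A_n^{(1)},\ldots,A_n^{(t)})$ in $M_n$ with uniformly bounded norms. The integer $t$ is arbitrary but fixed.
\item A \emph{Wigner family} is a sequence of tuples $W_n=(W^{(1)}_n,\ldots,W^{(r)}_n)$ of $n\times n$ Hermitian random matrices such that, for each $n$, the entries $W^{(v)}_{ij}$, $i\le j$, $v\le r$, are independent and
$$\E W^{(v)}_{ij}=0,\qquad \E|W^{(v)}_{ij}|^2=1/n\qquad(i<j).$$
Nothing else is assumed. The laws may depend on $n,v,i,j$, and the diagonal entries need not have any moment.
\end{itemize}
Let $x=(x_1,\ldots,x_r)$ be a semicircular system which is free from $M_n$ in a $C^*$-probability space containing $(M_n,\tr)$. We abbreviate $P(W_n,A_n,A_n^*)$ to $P(W_n,A_n)$ and write $d_H$ for the Hausdorff distance. The two properties below may be understood in probability or almost surely.
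\begin{itemize}
\item[(S)] For every deterministic family and every self-adjoint polynomial $P$,
\begin{equation}\label{S}
\begin{gathered}
d_H\big(\spec P(W_n,A_n),\spec P(x,A_n)\big)\to0,\\
\tr P(W_n,A_n)-\tau(P(x,A_n))\to0 .
\end{gathered}
\end{equation}
\item[(F)] For every deterministic family converging strongly to a tuple $a$, $(W_n,A_n)$ converges strongly to $(x,a)$, where the semicircular system $x$ is free from $a$.
\end{itemize}
In their almost sure form, (S) contains the conclusion of \cite[Theorem 1.1]{BC}, and (F) is the conclusion of \cite[Theorem 1.2]{BC}. Our main results are as follows.

\begin{theorem}\label{thP}
For a Wigner family, the following are equivalent, all limits being in probability:
\begin{enumerate}
\item[(i)] property {\rm(S)};
\item[(ii)] property {\rm(F)};
\item[(iii)] property {\rm(F)} for the single matrix $\Delta_n={\rm diag}(\frac1n,\frac2n,\ldots,1)$;
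\item[(iv)] the row condition
\begin{equation}\tag{R}
\max_{v,i,j}|W^{(v)}_{ij}|\to0\qquad\text{and}\qquad\max_{v,i}\Big|\sum_{j=1}^n|W^{(v)}_{ij}|^2-1\Big|\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

For a Hermitian random matrix $W$ and $\lambda>0$, set
$$\Lambda_i(W,\lambda)=\sum_{j}|W_{ij}|^2\1_{|W_{ij}|>\lambda},\qquad
\mu_i(W,\lambda)=\sum_{j\ne i}\E\big[|W_{ij}|^2\1_{|W_{ij}|>\lambda}\big].$$
We denote by $\Lambda(W,\lambda)$ and $\mu(W,\lambda)$ the maxima over $i$, and also over $v$ when $W$ is a tuple.

\begin{theorem}\label{thAS}
Consider a Wigner family of the form $W_n^{(v)}=n^{-1/2}[X^{(v)}_{ij}]_{i,j\le n}$, where the $X^{(v)}$ are infinite arrays. Then {\rm(S)} holds almost surely if and only if {\rm(F)} holds almost surely, if and only if for every $\theta>0$
\begin{equation}\tag{L}
\Lambda\big(W_n,\sqrt{\theta/\log n}\big)\to0\ \text{ a.s.}\qquad\text{and}\qquad\mu\big(W_n,\sqrt{\theta/\log n}\big)\to0 .
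\end{equation}
\end{theorem}

With slightly more than two moments the criteria simplify, and very large matrix coefficients are allowed. Let $\mathcal P(q,m)$ be the set of polynomials $\sum_w\alpha_w\otimes w$, where $w$ runs over the words of length at most $q$ in the $r+2t$ indeterminates and $\alpha_w\in M_m$, $\|\alpha_w\|\le1$. Traces are always normalized, except for $\Tr$.

\begin{corollary}\label{cor}
Consider a Wigner family such that $\E|\sqrt n\,W^{(v)}_{ij}|^{2+\delta}\le M$ for some $\delta,M>0$ and all $n$, $v$, $i\ne j$. In either mode of convergence, {\rm(S)} and {\rm(F)} are equivalent to $\max_{v,i,j}|W^{(v)}_{ij}|\to0$. In that case \eqref{S} holds for every sequence of self-adjoint polynomials $P_n\in\mathcal P(q,m_n)$ with $q$ fixed and $m_n=e^{o(n)}$.
\end{corollary}

\begin{remark}
The tail domination of \cite{BC} gives $\max_{i,j\le n}|X^{(v)}_{ij}|=o(\sqrt n)$ almost surely, by the Borel--Cantelli lemma along powers of $2$. Hence Corollary \ref{cor} contains both main theorems of \cite{BC}. For arrays which are i.i.d.\ above the diagonal and i.i.d.\ on it, the almost sure criterion is $\E|X_{12}|^4+\E X_{11}^2<\infty$, and the criterion in probability is $y^4\P(|X_{12}|>y)+y^2\P(|X_{11}|>y)\to0$ as $y\to\infty$. Coefficients of size $e^{o(n)}$ were obtained by Chen, Garza-Vargas and van Handel \cite{CGvH} for the classical invariant ensembles, without deterministic matrices.
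\end{remark}

\begin{remark}\label{ER}
For the centred and normalized adjacency matrices of independent Erd\H{o}s--R\'enyi graphs $G(n,d/n)$, $d\le n/2$, properties {\rm(S)} and {\rm(F)} hold if and only if $d/\log n\to\infty$ (see Section \ref{secCor}). The results of \cite{BvH} require $d/(\log n)^4\to\infty$. The deterministic matrices matter here, since one such matrix has norm $2+o(1)$ as soon as $d$ is a large constant multiple of $\log n$ \cite{ADK,TY}.
\end{remark}

These results are based on the following inequality. In it, $x^W$ is the tuple obtained by replacing the entries of $W$ with free circular variables (semicircular on the diagonal) of the same variances; see Section \ref{secNot}. When all variances equal $1/n$, $x^W$ is a semicircular system free from $M_n$.

\begin{theorem}\label{key}
For all $r,t,q\ge1$ and $\eps>0$ there is $c>0$ with the following property. Let $W$ be an $r$-tuple of $n\times n$ Hermitian matrices whose entries $W^{(v)}_{ij}$, $i\le j$, $v\le r$, are independent, centred, and satisfy
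$$|W^{(v)}_{ij}|\le R,\qquad \sum_j\E|W^{(v)}_{ij}|^2\le1 .$$
Let $A$ be a $t$-tuple of contractions in $M_n$ and let $P\in\mathcal P(q,m)$ be self-adjoint. Then, outside an event of probability at most $c^{-1}nm\,e^{-c/R^2}$,
$$d_H\big(\spec P(W,A),\spec P(x^W,A)\big)\le\eps,\qquad|\tr P(W,A)-\tau(P(x^W,A))|\le\eps .$$
\end{theorem}

\begin{remark}
The order $R^{-2}$ of the exponent is optimal. Indeed, a $k\times k$ symmetric matrix of independent signs $\pm k^{-1/2}$ has a constant corner of size $\lceil3\sqrt k\rceil$, and thus norm at least $3$, with probability at least $e^{-Ck}$. Direct sums of such blocks show that the resulting condition $R^2\log n\to0$ cannot be relaxed. On the other hand, our constant $c$ comes from a compactness argument. We obtain no explicit dependence on $\eps$, unlike \cite{BvH,CGvH}, and we do not treat dependent entries.
\end{remark}

To prove Theorem \ref{key}, we let $W$ act by multiplication on random vectors and split it according to the Hoeffding decomposition. On vectors of degree $o(R^{-2})$, the part which raises the degree nearly satisfies the relations of free creation operators. The universal property of Toeplitz algebras then compares all polynomials at once, with no linearization. Bounding a random matrix through creation operators on low-degree subspaces is the method of \cite{BKNPW}, where it is developed for Gaussian series. The use of Toeplitz algebras in an ultraproduct goes back to Shlyakhtenko's appendix to \cite{M}; see also \cite{GK}. A further difficulty in Theorem \ref{thP} is that (R) allows some rows to violate the Lindeberg condition. We show that they are few and that they can be exchanged for rows of random signs.

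Section \ref{secTrunc} deduces (S) from a Lindeberg condition and Theorem \ref{key}. Sections \ref{secNot} and \ref{secToe} contain notations and preliminaries, and Theorem \ref{key} is proved in Section \ref{secKey}. Sections \ref{secP}, \ref{secAS} and \ref{secCor} are devoted to Theorem \ref{thP}, Theorem \ref{thAS} and Corollary \ref{cor}. Two elementary lemmas are left to an Appendix.

\section{Truncation and completion of the variance}\label{secTrunc}

We begin with a consequence of the work of Benaych-Georges, Bordenave and Knowles.

\begin{lemma}\label{bbk}
There is a universal constant $C_0$ such that the following holds. Let $H$ be an $n\times n$ Hermitian matrix with independent centred entries $(H_{ij})_{i\le j}$ such that $|H_{ij}|\le1$, $\E|H_{ij}|^2\le n^{-1/2}$ and $\sum_j\E|H_{ij}|^2\le1$. Then
$$\P\Big(\|H\|>C_0,\ \max_i\sum_j|H_{ij}|^2\le1\Big)\le C_0n^{-2}.$$
\end{lemma}
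\begin{proof}
Let $\rho$ be the spectral radius of the nonbacktracking matrix of $H$. Theorem 2.2 of \cite{BBK} gives
$$\|H\|\le2\max_i\Big(\sum_j|H_{ij}|^2\Big)^{1/2}+\rho+7\max_{i,j}|H_{ij}|.$$
Theorem 2.5 of \cite{BBK}, with the parameters $q=1$ and $\kappa=\sqrt n$ of that paper, gives $\P(\rho\ge y)\le Cn^{3-c\log y}$ for $y\ge1$, with universal $C,c>0$. Take $y=e^{5/c}$.
\end{proof}

\begin{lemma}\label{trunc}
Let $0<\lambda\le\eps\le1$ and $n\ge\eps^{-4}$. Let $W$ be an $n\times n$ Wigner matrix with $\mu(W,\lambda)\le\eps^2$. From $W$ and independent random signs one can construct a Hermitian matrix $\widetilde W$ whose entries $(\widetilde W_{ij})_{i\le j}$ are independent, centred, of variance $1/n$ and bounded by $2\lambda+n^{-1/2}$, such that
$$\P\big(\|W-\widetilde W\|>C_1\eps,\ \Lambda(W,\lambda)\le\eps^2\big)\le C_1n^{-2},$$
where $C_1$ is universal.
\end{lemma}
\begin{proof}
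Write the off-diagonal part of $W$ as $B^1+B^2+B^3$, according to whether $|W_{ij}|$ lies in $[0,\lambda]$, $(\lambda,\eps]$ or $(\eps,\infty)$. Let $\Gamma$ be a symmetric matrix with independent entries $\pm(1/n-{\rm Var}\,B^1_{ij})^{1/2}$, and set $\widetilde W=B^1-\E B^1+\Gamma$. Its entries have the required properties, and
$$W-\widetilde W={\rm diag}(W)+(B^2-\E B^2)+B^3-\E B^3-\Gamma .$$
For $i\neq j$ we have $\E B^1_{ij}=-\E[W_{ij}\1_{|W_{ij}|>\lambda}]$, so that $\Gamma_{ij}^2\le2\E[|W_{ij}|^2\1_{|W_{ij}|>\lambda}]$. Hence the rows of $\Gamma$ have squared norm at most $2\eps^2+1/n\le3\eps^2$. Moreover
$$\|\E B^3\|\le\max_i\sum_j\E|B^3_{ij}|\le\mu(W,\lambda)/\eps\le\eps .$$
On the event $\Lambda(W,\lambda)\le\eps^2$, we have $B^3=0$ and $\|{\rm diag}(W)\|\le\eps$, and the rows of $B^2-\E B^2$ have norm at most $2\eps$. It remains to apply Lemma \ref{bbk} to $(B^2-\E B^2)/2\eps$ and to $\Gamma/2\eps$.
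\end{proof}

\begin{proposition}\label{suff}
Let $W_n$ be a Wigner family, $m_n=e^{o(n)}$ and $\lambda_n(\theta)=\sqrt{\theta/\log(nm_n)}$. Assume that for every $\theta>0$, $\mu(W_n,\lambda_n(\theta))\to0$ and $\Lambda(W_n,\lambda_n(\theta))\to0$ in probability (resp.\ almost surely). Then \eqref{S} holds in probability (resp.\ almost surely) for every deterministic family and all self-adjoint $P_n\in\mathcal P(q,m_n)$.
\end{proposition}
\begin{proof}
After rescaling, the $A_n^{(u)}$ are contractions. Fix $\eps\in(0,1)$, let $c$ be given by Theorem \ref{key}, and take $\theta=c/27$. For large $n$, apply Lemma \ref{trunc} to each $W_n^{(v)}$ with $\lambda=\lambda_n(\theta)$ and independent signs. The entries of $\widetilde W_n$ are bounded by $R=3\lambda_n(\theta)$, and
$$nm_ne^{-c/R^2}=(nm_n)^{-2}.$$
By Theorem \ref{key} and the Borel--Cantelli lemma, almost surely for large $n$, we have $\|\widetilde W^{(v)}_n\|\le3$, and the two quantities in \eqref{S} are at most $\eps$ in modulus for $P_n(\widetilde W_n,A_n)$. By Lemma \ref{trunc}, $\max_v\|W^{(v)}_n-\widetilde W^{(v)}_n\|\le C_1\eps$ with probability tending to one (resp.\ almost surely for large $n$). Then $\|P_n(W_n,A_n)-P_n(\widetilde W_n,A_n)\|\le C\eps$, where $C$ depends only on $q,r,t$. Since $\eps$ is arbitrary, the result follows.
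\end{proof}

\section{Notations}\label{secNot}

A \emph{configuration} is a tuple $(n,m,R,W,A,P)$ as in Theorem \ref{key}, except that $P$ need not be self-adjoint. We attach the following objects to it. Inner products are linear in the second variable, and $(E_{ij})$ are the matrix units of $M_n$.
\begin{itemize}
\item We set $s^v_{ij}=\E|W^{(v)}_{ij}|^2\le R^2$ and $\eta_v(b)=\sum_{i,j}s^v_{ij}b_{ii}E_{jj}$ for $b\in M_n$. The maps $\eta_v$ are completely positive contractions.

\item Let $\mathcal F$ be the full Fock space, with vacuum $\Omega$, over a Hilbert space with an orthonormal basis indexed by all triples $(v,i,j)$. Let $l^v_{ij}$ be the corresponding left creation operators. On $\C^n\otimes\mathcal F$ we define
$$\ell_v=\sum_{i,j}\sqrt{s^v_{ij}}\,E_{ij}\otimes l^v_{ij},\qquad x^W_v=\ell_v+\ell_v^* .$$
Since the $l^v_{ij}$ are isometries with orthogonal ranges,
\begin{equation}\label{rel}
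\ell_v^*\,b\,\ell_{v'}=\delta_{vv'}\,\eta_v(b),\qquad b\in M_n .
\end{equation}
In particular $\|\ell_v\|\le1$. We denote by $\mathsf E$ the compression to the vacuum space $\C^m\otimes\C^n\otimes\Omega$, with values in $M_m\otimes M_n$, and we set $\tau=\tr\circ\,\mathsf E$. When $s^v_{ij}\equiv1/n$, we have $\eta_v=\tr$, and $x^W$ is Voiculescu's matrix realization of a semicircular system free from $M_n$ \cite[Section 5.1]{VDN}. From now on we write $x$ for $x^W$.

\item An \emph{edge} is a pair $e=(v,\{i,j\})$, possibly with $i=j$. Let $\E_e$ denote integration with respect to the entry $W^{(v)}_{ij}$, and $Q_e=1-\E_e$. These are commuting orthogonal projections on the Hilbert space $\mathcal H$ of square integrable $\C^n$-valued functions of the entries. The Hoeffding decomposition is $\mathcal H=\bigoplus_S\mathcal H^S$, where $S$ runs over the sets of edges and $Q_e$ acts on $\mathcal H^S$ as the scalar $\1_{e\in S}$. We set $\mathcal H_p=\bigoplus_{|S|\le p}\mathcal H^S$. Thus $\mathcal H_0$ consists of the constant vectors, and $\sum_eQ_e\le p$ on $\mathcal H_p$.

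\item We regard $W^{(v)}$ as a multiplication operator on $\mathcal H$. Write $W^{(v)}=\sum_eZ_e$, where $e$ runs over the edges with first coordinate $v$ and $Z_e$ retains only the entries $(i,j)$ and $(j,i)$. Since $\E_eZ_e\E_e=0$,
\begin{equation}\label{dec}
W^{(v)}=L_v+L_v^*+N_v,\qquad L_v=\sum_eZ_e\E_e,\qquad N_v=\sum_eQ_eZ_eQ_e .
\end{equation}
The operator $L_v$ raises $|S|$ by one, $L_v^*$ lowers it by one, and $N_v$ preserves each $\mathcal H^S$.
\end{itemize}

\section{Toeplitz systems}\label{secToe}

Let $\mathcal B$ be a unital $C^*$-algebra and let $\eta_1,\ldots,\eta_r:\mathcal B\to\mathcal B$ be completely positive maps. A \emph{Toeplitz system} on a Hilbert space consists of a unital representation of $\mathcal B$, which we omit from the notation, and bounded operators $L_1,\ldots,L_r$ such that $L_v^*bL_{v'}=\delta_{vv'}\eta_v(b)$ for all $b\in\mathcal B$.

\begin{theorem}[Pimsner \cite{P}, Fowler--Raeburn \cite{FR}]\label{toe}
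Let $(\ell_v)$ be a Toeplitz system. Assume that $\mathcal B$ acts faithfully on a $\mathcal B$-invariant subspace $\mathcal V$ of $\bigcap_v\ker\ell_v^*$. Then $\|\Phi(L)\|\le\|\Phi(\ell)\|$ for every Toeplitz system $(L_v)$ and every $*$-polynomial $\Phi$ with coefficients in $\mathcal B$.
\end{theorem}

This is \cite[Proposition 1.3 and Theorem 2.1]{FR} for the Hilbert bimodule $\bigoplus_v\mathcal B\otimes_{\eta_v}\mathcal B$, whose inner product on the $v$-th summand is $\langle a\otimes b,a'\otimes b'\rangle=b^*\eta_v(a^*a')b'$. Indeed, every system gives a Toeplitz representation $a\otimes b\mapsto aL_vb$ of this bimodule, and so a representation of its Toeplitz algebra. For $(\ell_v)$ the latter is faithful, because $\mathcal V$ is orthogonal to the ranges of all the operators $a\ell_vb$.

We shall use Theorem \ref{toe} in the following setting. Take a sequence of configurations indexed by $k$, with $r,t,q$ fixed, and a free ultrafilter $\mathcal U$. Let $\mathcal B_0$ be the linear span of the sequences $(\alpha_k\otimes b_k)_k$, where $\alpha_k\in M_{m_k}$ and $b_k\in M_{n_k}$ are bounded. This is a unital $*$-algebra, stable under the maps $({\rm id}\otimes\eta_{v,k})_k$. Let $\mathcal B$ be the closure of its image in the $C^*$-ultraproduct of the algebras $M_{m_k}\otimes M_{n_k}$, and denote the induced completely positive maps on $\mathcal B$ by $\eta_v$.

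By \eqref{rel}, the operators $\ell_{v,k}$ induce a Toeplitz system $(\ell_v)$ on the ultraproduct of the Hilbert spaces $\C^{m_k}\otimes\C^{n_k}\otimes\mathcal F_k$. It satisfies the hypothesis of Theorem \ref{toe}, with $\mathcal V$ the ultraproduct of the vacuum spaces. The sequence $P_k(x,A_k)$ defines a polynomial $\mathsf P$ in the $\ell_v+\ell_v^*$ with coefficients in $\mathcal B_0$, and
\begin{equation}\label{nu}
\|\mathsf P\|=\lim_{\mathcal U}\|P_k(x,A_k)\| .
\end{equation}

Finally, we recall the theorem of Shlyakhtenko \cite[Appendix A]{M}, which is also used in \cite{BC}.

\begin{theorem}\label{shl}
If $A_n$ converges strongly to $a$, then $(x,A_n)$ converges strongly to $(x,a)$, where $x$ is a semicircular system free from $A_n$, respectively from $a$.
\end{theorem}

\section{Proof of Theorem \ref{key}}\label{secKey}

In this section $c$ denotes positive constants depending only on $r,t,q,\eps$. A bound of the form $c^{-1}ne^{-c/R^2}$ becomes trivial for $R$ bounded below once $c$ is small enough, so we may assume that $R$ is small.

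\subsection{Approximate Toeplitz relations}

\begin{lemma}\label{approx}
For all $p\ge0$ and $b\in M_n$,
$$\|N_v|_{\mathcal H_p}\|\le R\sqrt{2p},\qquad\big\|\big(L_v^*bL_{v'}-\delta_{vv'}\eta_v(b)\big)\big|_{\mathcal H_p}\big\|\le(7pR^2+R)\|b\| .$$
\end{lemma}
\begin{proof}
On $\mathcal H^S$, $N_v$ is the compression of multiplication by $\sum Z_e$, the sum being over the edges of $S$ with first coordinate $v$. This matrix has at most $2|S|$ nonzero entries, so its Hilbert--Schmidt norm is at most $R\sqrt{2|S|}$. This proves the first bound.

For the second, write $L_v=\sum_{i,j}E_{ij}\otimes z^v_{ij}$, where $z^v_{ij}=W^{(v)}_{ij}\E_e$ with $e=(v,\{i,j\})$ acts on scalar functions. Then
$$L_v^*bL_{v'}=\sum_{i,j,k,l}b_{ik}E_{jl}\otimes(z^v_{ij})^*z^{v'}_{kl}.$$
The two operators in the last factor commute when they belong to different edges. Hence $L_v^*bL_{v'}=K-K'+\delta_{vv'}T$, where
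$$K=\sum_{i,j,k,l}b_{ik}E_{jl}\otimes z^{v'}_{kl}(z^v_{ij})^*,$$
$K'$ is the part of this sum in which the two edges coincide, and
$$T=\sum_{i,j}b_{ii}s^v_{ij}E_{jj}\otimes\E_{(v,\{i,j\})}+\sum_{i\ne j}b_{ij}\,\E\big[(W^{(v)}_{ji})^2\big]E_{ji}\otimes\E_{(v,\{i,j\})}.$$
All these operators preserve $\mathcal H_p$.

Let $\phi,\psi\in\mathcal H_p$ be unit vectors, and put $u_{klj}=(z^{v'}_{kl})^*\phi_j$ and $y_{ijl}=(z^v_{ij})^*\psi_l$. Since the entries are centred, $(z^v_{ij})^*f=\E_e\big[\overline{W^{(v)}_{ij}}Q_ef\big]$, which has norm at most $R\|Q_ef\|$. Therefore
$$\sum_{i,j,l}\|y_{ijl}\|^2\le2R^2\sum_e\|Q_e\psi\|^2\le2pR^2,$$
and the same holds for $u$. For fixed $j$ and $l$,
$$\Big|\sum_{i,k}b_{ik}\langle u_{klj},y_{ijl}\rangle\Big|\le\|b\|\Big(\sum_k\|u_{klj}\|^2\Big)^{1/2}\Big(\sum_i\|y_{ijl}\|^2\Big)^{1/2}.$$
Summing over $j,l$ and using the Cauchy--Schwarz inequality, we get $|\langle\phi,K\psi\rangle|\le2pR^2\|b\|$. In $K'$ we have $(k,l)=(i,j)$ or $(k,l)=(j,i)$, so
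$$|\langle\phi,K'\psi\rangle|\le\|b\|\sum_{i,j}\big(\|u_{ijj}\|\|y_{ijj}\|+\|u_{jij}\|\|y_{iji}\|\big)\le4pR^2\|b\| .$$

Finally, $\E_e$ acts on $\mathcal H^S$ as $\1_{e\notin S}$. So on $\mathcal H^S$, $T-\eta_v(b)$ acts as the sum of two deterministic matrices. The first is diagonal, with entries bounded by $|S|R^2\|b\|$. The second has its $(j,i)$ entry bounded by $|b_{ij}|s^v_{ij}$. As $\sum_j(s^v_{ij})^2\le R^2$, its absolute row and column sums are at most $R\|b\|$, and hence so is its norm.
\end{proof}

\subsection{Upper bound for the norm}

\begin{lemma}\label{low}
For all $r,t,q,\eps$ there is $\kappa>0$ such that, in every configuration, if $(p+1)R^2\le\kappa$ then
$$\|P(W,A)\psi\|\le(\|P(x,A)\|+\eps)\|\psi\|\qquad\text{for all }\psi\in\C^m\otimes\mathcal H_p .$$
\end{lemma}
\begin{proof}
Otherwise there are configurations, integers $p_k$ with $(p_k+1)R_k^2\to0$, and unit vectors $\psi_k$ which violate the inequality. We use the setting of Section \ref{secToe}. In the ultraproduct of the spaces $\C^{m_k}\otimes\mathcal H$, let $\mathcal K$ be the closure of the classes of bounded sequences whose $k$-th term lies in $\C^{m_k}\otimes\mathcal H_{p_k+j}$, for some $j$ independent of $k$. The algebra $\mathcal B$ acts on $\mathcal K$.

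For each fixed $j$ we have $(p_k+j)R_k^2\to0$. By Lemma \ref{approx} with $b=1$, the restrictions of $L_{v,k}$ and $L_{v,k}^*$ to $\mathcal H_{p_k+j}$ have norm at most $1+o(1)$. They therefore induce mutually adjoint contractions $L_v,L_v^*$ on $\mathcal K$, while $N_{v,k}$ induces $0$. Lemma \ref{approx} also gives $L_v^*bL_{v'}=\delta_{vv'}\eta_v(b)$ on $\mathcal K$ for $b=(\alpha_k\otimes b_k)_k$, and then for all $b\in\mathcal B$ by linearity and density.

Thus $(L_v)$ is a Toeplitz system and, by \eqref{dec}, $W_k^{(v)}$ induces $L_v+L_v^*$. Theorem \ref{toe} and \eqref{nu} give
$$\lim_{\mathcal U}\|P_k(W_k,A_k)\psi_k\|\le\lim_{\mathcal U}\|P_k(x,A_k)\|,$$
a contradiction.
\end{proof}

\begin{proposition}\label{upper}
In every configuration,
$$\P\big(\|P(W,A)\|>\|P(x,A)\|+\eps\big)\le c^{-1}nm\,e^{-c/R^2}.$$
\end{proposition}
\begin{proof}
Let $\nu=\|P(x,A)\|$, which is bounded in terms of $q,r,t$. Take $\kappa$ from Lemma \ref{low} for $\eps/2$, and set $p=\lfloor\kappa/R^2\rfloor-1$ and $h=\lfloor p/2q\rfloor$. The operator $G=P(W,A)$ and its adjoint raise the degree $|S|$ by at most $q$. Applying Lemma \ref{low} $2h$ times, starting from each constant basis vector, we obtain
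$$\E\|G\|^{2h}\le\E\Tr(G^*G)^h\le nm\,(\nu+\eps/2)^{2h}.$$
Markov's inequality concludes the proof.
\end{proof}

\subsection{Matrix elements and lower bound for the norm}

Since Proposition \ref{upper} allows arbitrary deterministic matrices, it also controls matrix elements.

\begin{lemma}\label{weak}
In every configuration, for every linear functional $\varphi$ of norm at most $1$ on $M_m\otimes M_n$,
$$\P\Big(\big|\varphi\big(P(W,A)-\mathsf E[P(x,A)]\big)\big|>\eps\Big)\le c^{-1}n^2e^{-c/R^2}.$$
\end{lemma}
\begin{proof}
Let $w$ be a word of length at most $q$ and $a=\mathsf E[w(x,A)]\in M_n$. Expand $x_v=\ell_v+\ell_v^*$ and apply \eqref{rel} as long as possible. This writes $w(x,A)-a$ as a sum of at most $2^q$ products of contractions, each of which begins with a factor $b\ell_v$ or ends with a factor $\ell_v^*b$, where $b\in M_n$ is a contraction. For a rank one projection $f\in M_n$,
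$$\|fb\ell_v\|^2=\|\eta_v(b^*fb)\|\le R^2\Tr(b^*fb)\le R^2.$$
Hence $\|f'(w(x,A)-a)f\|\le2^qR$ for any rank one projections $f,f'$. We add $f$, $f'$ and $2^{-q}a$ to the tuple $A$ and apply Proposition \ref{upper} with $m=1$. For all unit vectors $u,u'\in\C^n$, we get
$$\P\big(|\langle u',(w(W,A)-a)u\rangle|>\eps\big)\le c^{-1}ne^{-c/R^2}.$$
The functional $b\mapsto\varphi(\alpha_w\otimes b)$ has norm at most $1$ on $M_n$. By the singular value decomposition, it is a combination of at most $n$ functionals $\langle u',\cdot\,u\rangle$, with nonnegative weights of sum at most $1$. A union bound over these functionals and over the words gives the result.
\end{proof}

\begin{proposition}\label{lower}
In every configuration,
$$\P\big(\|P(W,A)\|<\|P(x,A)\|-\eps\big)\le c^{-1}n^2e^{-c/R^2}.$$
\end{proposition}
\begin{proof}
Otherwise there is a sequence of configurations in which this probability exceeds $kn_k^2e^{-1/(kR_k^2)}$. In the setting of Section \ref{secToe}, let $\mathcal K$ be the closed span of the vectors
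\begin{equation}\label{vec}
b_0\ell_{v_1}b_1\cdots\ell_{v_j}b_j\,\xi,\qquad j\ge0,\quad b_i\in\mathcal B_0,\quad\xi\in\mathcal V .
\end{equation}
It is invariant under $\mathcal B$, $\ell_v$ and $\ell_v^*$, and it contains $\mathcal V$. By Theorem \ref{toe} applied to the restricted system, $\|\mathsf P|_{\mathcal K}\|=\|\mathsf P\|$.

Replacing each $\ell_v$ by $x_v=\ell_v+\ell_v^*$ in \eqref{vec} changes the vector by a sum of vectors of the same form with smaller $j$. By induction, the vectors $\Phi(x)\xi$ span a dense subspace of $\mathcal K$, where $\xi\in\mathcal V$ and $\Phi$ is a polynomial with coefficients in $\mathcal B_0$. So there is a unit vector $\psi=\sum_{s=1}^J\Phi_s(x)\xi_s$ with $\|\mathsf P\psi\|>\|\mathsf P\|-\eps/2$.

Choose representing sequences and form the random vectors
$$\psi_k=\sum_{s=1}^J\Phi_{s,k}(W_k)\xi_{s,k}\in\C^{m_k}\otimes\C^{n_k}.$$
The squared Euclidean norms of $\psi_k$ and $P_k(W_k,A_k)\psi_k$ are finite sums of matrix elements of polynomials. Up to fixed scalar factors, these polynomials lie in $\mathcal P(q',m_k)$ and are evaluated at $W_k$ and at $t'$ deterministic contractions, with $q',t'$ independent of $k$. Let $\delta>0$. By Lemma \ref{weak}, outside an event of probability at most $c_1^{-1}n_k^2e^{-c_1/R_k^2}$, with $c_1>0$ independent of $k$, the two squared norms are within $\delta$ of their free counterparts. The latter converge along $\mathcal U$ to $1$ and $\|\mathsf P\psi\|^2$.

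For $\delta$ small and all $k$ in some member of $\mathcal U$, it follows from \eqref{nu} that $\|P_k(W_k,A_k)\|\ge\|P_k(x,A_k)\|-\eps$ outside this event. For $k>1/c_1$ this contradicts the choice of the sequence.
\end{proof}

\subsection{From norms to spectra}

Since $\min(1,y)\le\sqrt y$, the bounds of Lemma \ref{weak} and Proposition \ref{lower} may be replaced by $c^{-1}ne^{-c/R^2}$. The assertion on traces in Theorem \ref{key} is then Lemma \ref{weak} with $\varphi=\tr$.

Let $M$, depending only on $q,r,t$, be an upper bound for $\|P(x,A)\|+1$. Choose finitely many real polynomials $g_j$ such that for each $y\in[-M,M]$, one of them satisfies $g_j(y)\ge3/4$ and $|g_j|\le1/4$ on $[-M,M]\setminus(y-\eps,y+\eps)$. Each $g_j(P)$ is a bounded multiple of an element of $\mathcal P(q',m)$ for a fixed $q'$. By Propositions \ref{upper} and \ref{lower}, outside an event of probability at most $c^{-1}nm\,e^{-c/R^2}$, we have $\|P(W,A)\|\le M$ and
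$$\big|\,\|g_j(P(W,A))\|-\|g_j(P(x,A))\|\,\big|<1/2\qquad\text{for all }j.$$
On that event, every point of one of the two spectra is within $\eps$ of the other spectrum. Theorem \ref{key} is proved.\hfill$\Box$

\section{Proof of Theorem \ref{thP}}\label{secP}

\subsection{Necessity of the row condition}\label{nec}

The arguments of this subsection are valid in both modes of convergence. Applying (S) to $P^*P$ and to the real and imaginary parts of $P$, and using Theorem \ref{shl}, we see that (i) implies (ii). Since $\Delta_n$ converges strongly to a uniform variable on $[0,1]$, (ii) implies (iii).

Assume (iii) and fix $v$, which we drop from the notation. Given $\eps>0$, choose finitely many real polynomials $f_s$ such that $|f_s|\le2$ and $\max_sf_s\ge1$ on $[0,1]$, and $\int_0^1f_s^2<\eps^2$. Put $F_s=f_s(\Delta_n)$. By \eqref{rel} with $\eta=\tr$,
\begin{equation}\label{bl}
\|b\ell\|=\tr(b^*b)^{1/2},\qquad b\in M_n .
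\end{equation}
Since $x=\ell+\ell^*$ and $x^2-1=\ell^2+\ell\ell^*+\ell^{*2}$, we get for large $n$
$$\|F_sxF_{s'}\|\le4\eps,\qquad\|F_s(x^2-1)F_s\|\le6\eps .$$
By (iii) and Theorem \ref{shl}, the same bounds hold up to $o(1)$ with $W_n$ in place of $x$. As
$$|W_{ij}|\le\max_{s,s'}\|F_sW_nF_{s'}\|,\qquad\Big|\sum_j|W_{ij}|^2-1\Big|\le\max_s\|F_s(W_n^2-1)F_s\|,$$
condition (R) follows.

\subsection{Exceptional rows}

We now assume (R) and prove (S). The diagonals tend to $0$ in norm, so we may set them to zero. In the rest of this section $\lambda_n(\theta)=\sqrt{\theta/\log n}$. We shall use the fact that for any deterministic set $I$ of $O(n^{1/4})$ indices,
\begin{equation}\label{block}
\E\sum_{i,j\in I}|W^{(v)}_{ij}|^2\le|I|^2/n\to0 .
\end{equation}

\begin{lemma}\label{few}
Assume {\rm(R)} and let $\theta,\eps\in(0,1]$. For large $n$ and every $v$, fewer than $n^{1/4}$ indices $i$ satisfy $\mu_i(W_n^{(v)},\lambda_n(\theta))>\eps$.
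\end{lemma}
\begin{proof}
Suppose that, for some $v$ and infinitely many $n$, there is a set $I$ of $\lceil n^{1/4}\rceil$ such indices. Write $\lambda=\lambda_n(\theta)$. The variables $T_i=\sum_{j\notin I}|W_{ij}|^2$, $i\in I$, are independent. Fix $i\in I$, and let $p_j=\P(|W_{ij}|>\lambda)\le1/(n\lambda^2)$. We make the large entries of the row less likely by means of the probability density
$$g=\prod_{j\notin I}\Big(1-\gamma\big(\1_{|W_{ij}|>\lambda}-p_j\big)\Big),\qquad\gamma=\sqrt{\theta/8}.$$
We have $\E g^2\le\exp(\gamma^2\sum_jp_j)\le n^{1/8}$. Moreover, with $\delta=\gamma\eps/4$ and $n$ large,
$$\E[gT_i]\le1-\gamma(\eps-|I|/n)+\gamma\max_jp_j\le1-2\delta .$$
Markov's inequality gives $\E[g\1_{T_i\le1-\delta}]\ge\delta$, and then $\P(T_i\le1-\delta)\ge\delta^2n^{-1/8}$ by the Cauchy--Schwarz inequality. By independence, $\min_{i\in I}T_i\le1-\delta$ with probability tending to one. In view of \eqref{block}, this contradicts (R).
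\end{proof}

By Lemma \ref{few}, we may choose $\theta_n\to0$ and $\eps_n\to0$ so slowly that $\lambda_n(\theta_n)\ge n^{-1/2}$ and that
$$I=\{i:\ \mu_i(W_n^{(v)},\lambda_n(\theta_n))>\eps_n\text{ for some }v\}$$
has at most $rn^{1/4}$ elements. Let $W_n'$ be the Wigner family obtained by replacing every off-diagonal entry having an index in $I$ with an independent sign $\pm n^{-1/2}$.

\begin{lemma}\label{prime}
Property {\rm(S)} holds in probability for $W_n'$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_n(\theta_n)$. For fixed $\theta$ and large $n$,
$$\mu(W'_n,\lambda_n(\theta))\le\eps_n,\qquad\Lambda(W_n',\lambda_n(\theta))\le\max_v\max_{i\notin I}\Lambda_i(W^{(v)}_n,\lambda).$$
For $i\notin I$, the sum $\sum_j|W^{(v)}_{ij}|^2\1_{|W^{(v)}_{ij}|\le\lambda}$ has mean at least $1-1/n-\eps_n$. By Lemma \ref{tail}, it falls below its mean by $\delta$ with probability at most $e^{-\delta^2/2\lambda^2}=n^{-\delta^2/2\theta_n}$. By a union bound, all these sums are at least $1-o(1)$ in probability. Subtracting them from the full row sums and using (R), we get $\max_v\max_{i\notin I}\Lambda_i(W_n^{(v)},\lambda)\to0$ in probability. Proposition \ref{suff} applies with $m_n=1$.
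\end{proof}

\subsection{Exchanging the exceptional rows}

It remains to compare $W_n$ with $W_n'$. Here $o(1)$ denotes a term whose norm tends to $0$ in probability. Let $W_0$ be the tuple obtained from $W_n$ by setting the rows and columns in $I$ to zero. It is also a compression of $W_n'$, so its matrices have norm at most $3$ with probability tending to one. Let $J:\C^I\to\C^n$ be the inclusion, and set
$$Y_v=(1-JJ^*)W_n^{(v)}J,\qquad V=[\,J\ \ Y_1\ \cdots\ Y_r\,].$$
Define $V'$ in the same way from $W_n'$. Both $V$ and $V'$ are independent of $W_0$.

\begin{lemma}\label{gram}
If $F\in M_n$ is a function of $W_0$ whose norm is bounded in probability, then $V^*FV-V'^*FV'=o(1)$.
\end{lemma}
\begin{proof}
By conditioning, it suffices to prove this uniformly over deterministic contractions $F$. Let $G$ be block diagonal, with first block $J^*FJ$ and $r$ further blocks equal to the scalar $n^{-1}\sum_{j\notin I}F_{jj}$. Then $V^*FV-G$ is the sum of a diagonal matrix, whose nonzero entries are among
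\begin{equation}\label{diag}
\sum_{j\notin I}F_{jj}\big(|W^{(v)}_{ji}|^2-1/n\big),\qquad i\in I,\quad v\le r,
\end{equation}
and of a matrix whose entries are of the following types:
$$\sum_{j}F_{ij}(Y_v)_{ji'}\ \text{ or }\ \sum_j\overline{(Y_v)_{ji'}}F_{ji},\qquad\sum_{j,k}\overline{(Y_v)_{ji}}F_{jk}(Y_{v'})_{ki'}.$$
In the last sum, the terms $j=k$ are omitted when $(v,i)=(v',i')$. By independence, each such entry has second moment at most $2/n$. There are $O(\sqrt n)$ of them, so this matrix is $o(1)$ in Hilbert--Schmidt norm. The same decomposition holds for $V'$, for which \eqref{diag} vanishes. It remains to show that the sums \eqref{diag} tend to $0$ in probability, uniformly in $i$.

Fix $v$. For $K\subset I^c$ put $S_i(K)=\sum_{j\in K}(|W^{(v)}_{ji}|^2-1/n)$, and let $S_i=S_i(I^c)$. By (R) and \eqref{block}, $\max_{i\in I}|S_i|\to0$ in probability. Since $S_i$ is centred and $S_i\ge-1$, we also have $\max_{i\in I}\E|S_i|\to0$. By Jensen's inequality, $\E|S_i(I^c\setminus K)|\le\E|S_i|$. Hence, given $\delta>0$, for large $n$ we have $\P(|S_i(I^c\setminus K)|\le\delta)\ge1/2$ for all $i$ and $K$. Condition on the entries $W^{(v)}_{ji}$ with $j\in K$, $i\in I$, and choose an index $i$ maximizing $|S_i(K)|$. This gives
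$$\P\Big(\max_{i\in I}|S_i(K)|>2\delta\Big)\le2\,\P\Big(\max_{i\in I}|S_i|>\delta\Big)\to0,$$
uniformly in $K$. A vector of weights in $[0,1]^{I^c}$ is within $1/h$, in each coordinate, of an average of $h$ indicator functions. This approximation changes the weighted sum by at most $(S_i+2)/h$. Letting $n\to\infty$ and then $h\to\infty$ proves the claim for such weights. Finally, $(F_{jj})_{j\notin I}$ is a combination of four of them with coefficients $\pm1,\pm\sqrt{-1}$.
\end{proof}

Taking $F=1$, we see that $\|V\|$ is bounded in probability, as $\|V'\|$ is. By \eqref{block},
$$W_n^{(v)}=W_0^{(v)}+Y_vJ^*+JY_v^*+o(1)=W_0^{(v)}+V\vartheta_vV^*+o(1),$$
where $\vartheta_v$ is a fixed $(r+1)\times(r+1)$ matrix tensored with the identity of $\C^I$. The same holds for $W_n'$ with $V'$. Let $P$ be self-adjoint of degree $q$, and $H=P(W_0,A_n)$. Expanding $P$, we obtain
$$P(W_n,A_n)=H+U\Theta U^*+o(1),\qquad P(W_n',A_n)=H+U'\Theta'U'^*+o(1).$$
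Here $U$ is the row of blocks $w(W_0,A_n)V$, indexed by the words $w$ of length at most $q$. The blocks of $\Theta$ are fixed polynomials in the $\vartheta_v$ and the matrices $V^*w(W_0,A_n)V$. The matrices $U'$ and $\Theta'$ are given by the same formulas with $V'$. All four are bounded in probability, and $\Theta-\Theta'=o(1)$ by Lemma \ref{gram}.

Fix $\delta>0$ and let $\Pi_k$ be the spectral projection of $H$ on $[k\delta,(k+1)\delta)$. With probability tending to one, $\Pi_k=0$ for all $k$ outside a fixed finite set. Lemma \ref{gram}, applied to each block, gives $U^*\Pi_kU-U'^*\Pi_kU'=o(1)$. By Lemma \ref{unit} there is a unitary $O_k$ on the range of $\Pi_k$ such that $O_k\Pi_kU-\Pi_kU'=o(1)$. The unitary $O=\bigoplus_kO_k$ satisfies $OU-U'=o(1)$. It commutes with $\sum_kk\delta\,\Pi_k$, which is within $\delta$ of $H$. Therefore
$$\|OP(W_n,A_n)O^*-P(W_n',A_n)\|\le2\delta+o(1).$$
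Since $\delta$ is arbitrary, Weyl's inequality shows that the ordered eigenvalues of $P(W_n,A_n)$ and $P(W'_n,A_n)$ differ uniformly by $o(1)$. With Lemma \ref{prime}, this proves (S) for $W_n$ and completes the proof of Theorem \ref{thP}.\hfill$\Box$

\section{Proof of Theorem \ref{thAS}}\label{secAS}

Condition (L) implies (S) by Proposition \ref{suff}, and (S) implies (F) by Section \ref{nec}. Assume now that (F) holds almost surely. By Section \ref{nec}, so does (R). We fix $v$ and drop it from the notation, and we write $\lambda_n=\sqrt{\theta/\log n}$.

Let $\beta\in(0,1)$, and let $\Pi_n$ be diagonal matrices whose entries are Bernoulli variables of parameter $\beta$. We take all these variables independent, also for different $n$, and independent of the arrays. By Hoeffding's inequality and the Borel--Cantelli lemma, the joint empirical law of $(\Delta_n,\Pi_n)$ converges almost surely to the product of the uniform and Bernoulli laws. The support $[0,1]\times\{0,1\}$ of this law contains all the joint eigenvalues, so the convergence is strong. By Fubini's theorem, the conclusion of (F) holds almost surely for $(\Delta_n,\Pi_n)$.

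With the matrices $F_s$ of Section \ref{nec}, \eqref{bl} gives $\|\Pi_nxF_s\|\le2(\tr\Pi_n)^{1/2}+\eps$ for large $n$. The $i$-th column of $\Pi_nW_n$ has norm at most $\max_s\|\Pi_nW_nF_s\|$. Using Theorem \ref{shl} and letting $\eps\to0$, we obtain
\begin{equation}\label{thin}
\limsup_{n\to\infty}\ \max_{i\le n}\frac1n\sum_{j\le n}(\Pi_n)_{jj}|X_{ij}|^2\le4\beta\qquad\text{a.s.}
\end{equation}

Suppose that, for some $\theta,\eps>0$, the event $\{\limsup_n\Lambda(W_n,\lambda_n)>\eps\}$ has positive probability. Decreasing $\eps$, we may assume that $\beta=\eps/10$ satisfies $\beta<1$ and $\eps\log(1/\beta)\le\theta/2$. Fix a realization of the array in this event. For infinitely many $N$, some row $i\le N$ has entries with $|X_{ij}|^2>\theta N/\log N$, $j\le N$, whose squared moduli add up to more than $\eps N$. Collecting them one at a time, we find $K\subset\{1,\ldots,N\}$ with
$$\sum_{j\in K}|X_{ij}|^2\ge\eps N,\qquad|K|\le1+\frac{\eps\log N}{\theta}.$$
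The events $\{(\Pi_n)_{jj}=1\text{ for all }j\in K\}$, $N\le n\le2N$, are independent, and each has probability $\beta^{|K|}\ge\beta N^{-1/2}$. So one of them occurs, except with probability at most $e^{-\beta\sqrt N}$. For the corresponding $n$, the maximum in \eqref{thin} is at least $\eps/2=5\beta$. By the Borel--Cantelli lemma this happens infinitely often, for almost every $(\Pi_n)$, which contradicts \eqref{thin}. Hence $\Lambda(W_n,\lambda_n)\to0$ almost surely.

Finally, let $i=i_n$ maximize $\mu_i(W_n,\lambda_n)$, and set $T_n=\sum_{j\ne i}|W_{ij}|^2\1_{|W_{ij}|\le\lambda_n}$. By (R) and what we have just proved, $T_n\to1$ almost surely. Since ${\rm Var}\,T_n\le\lambda_n^2\to0$, it follows that $\E T_n\to1$. But $\E T_n=1-1/n-\mu(W_n,\lambda_n)$, so (L) holds.\hfill$\Box$

\section{Proof of Corollary \ref{cor} and Remark \ref{ER}}\label{secCor}

The necessity of $\max|W^{(v)}_{ij}|\to0$ was shown in Section \ref{nec}. For the converse we check the hypotheses of Proposition \ref{suff}. With $\lambda_n=\sqrt{\theta/\log(nm_n)}$ we have $\sqrt n\lambda_n\to\infty$, so
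$$\mu_n:=\mu(W_n,\lambda_n)\le M(\sqrt n\lambda_n)^{-\delta}\to0 .$$
Choose $\gamma>0$ such that $\gamma'=(2+\delta)(\frac12-\gamma)-1>0$, and an integer $h\ge3/\gamma'$. A given row has $h$ or more off-diagonal entries of modulus larger than $n^{-\gamma}$ with probability at most $(Mn^{-\gamma'})^h=O(n^{-3})$. Next, let
$$T=\sum_{j\neq i}|W^{(v)}_{ij}|^2\1_{\lambda_n<|W^{(v)}_{ij}|\le n^{-\gamma}}.$$
Since $e^y\le1+2y$ on $[0,1]$, we have $\E e^{n^{2\gamma}T}\le e^{2n^{2\gamma}\mu_n}$, and thus $\P(T>2\mu_n+n^{-\gamma})\le e^{-n^\gamma}$. By the Borel--Cantelli lemma, almost surely for large $n$,
$$\Lambda(W_n,\lambda_n)\le h\max_{v,i,j}|W^{(v)}_{ij}|^2+2\mu_n+n^{-\gamma}.$$
Corollary \ref{cor} follows.

In Remark \ref{ER}, the entries are bounded by $\sqrt{2/d}$. If $d/\log n\to\infty$, then $\Lambda$ and $\mu$ vanish at the level $\sqrt{\theta/\log n}$ for large $n$, and Proposition \ref{suff} applies. Suppose instead that $d\le K\log n$ for some $K\ge1$ and infinitely many $n$. The entry of an edge which is present has square $(1-d/n)/d\ge1/(2K\log n)$, and this value carries at least half of the variance. For $\theta=1/(4K)$, every row then has $\mu_i>1/4$. So (R) fails by Lemma \ref{few}, and Theorem \ref{thP} applies.\hfill$\Box$

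\section{Appendix}

\begin{lemma}\label{tail}
Let $\xi_j$ be independent variables with values in $[0,\lambda^2]$, whose sum $T$ satisfies $\E T\le1$. Then $\P(T\le\E T-\delta)\le e^{-\delta^2/2\lambda^2}$ for all $\delta>0$.
\end{lemma}
\begin{proof}
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and $\sum_j\E\xi_j^2\le\lambda^2$, we have $\E e^{-u(T-\E T)}\le e^{u^2\lambda^2/2}$ for $u\ge0$. Apply Markov's inequality with $u=\delta/\lambda^2$.
\end{proof}

\begin{lemma}\label{unit}
For linear maps $S,S':\C^a\to\C^b$, there is a unitary $O$ on $\C^b$ such that $\|OS-S'\|\le2\|S^*S-S'^*S'\|^{1/2}$.
\end{lemma}
\begin{proof}
Put $\delta=\|S^*S-S'^*S'\|$, and let $\Pi$ be the projection on $E=(\ker S)^\perp$. Since $\dim E\le b$, the restrictions of $S$ and $S'$ to $E$ have polar decompositions $V|S\Pi|$ and $V'|S'\Pi|$, with isometries $V,V':E\to\C^b$. Choose $O$ with $OV=V'$. The inequality $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ for positive matrices gives $\|(OS-S')\Pi\|\le\sqrt\delta$. Moreover $\|(OS-S')(1-\Pi)\|=\|S'(1-\Pi)\|\le\sqrt\delta$.
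\end{proof}

\begin{thebibliography}{99}
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 49 (2021).
\bibitem{A} G. W. Anderson. Convergence of the largest singular value of a polynomial in independent Wigner matrices. \emph{Ann. Probab.} 41 (2013), 2103--2181.
\bibitem{BY} Z. D. Bai and Y. Q. Yin. Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix. \emph{Ann. Probab.} 16 (1988), 1729--1741.
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).
\bibitem{BCSvH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
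\bibitem{BC} S. T. Belinschi and M. Capitaine. Spectral properties of polynomials in independent Wigner and deterministic matrices. \emph{J. Funct. Anal.} 273 (2017); arXiv:1611.07440.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020); arXiv:1704.02945.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024); arXiv:2201.05142.
\bibitem{CD} M. Capitaine and C. Donati-Martin. Strong asymptotic freeness for Wigner and Wishart matrices. \emph{Indiana Univ. Math. J.} 56 (2007), 767--803.
\bibitem{CGvH} C.-F. Chen, J. Garza-Vargas and R. van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.
\bibitem{FR} N. J. Fowler and I. Raeburn. The Toeplitz algebra of a Hilbert bimodule. \emph{Indiana Univ. Math. J.} 48 (1999); arXiv:math/9806093.
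\bibitem{GK} D. Gao and S. Kunnawalkam Elayavalli. Toeplitz exactness for strong convergence. arXiv:2604.14106.
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen. A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005), 711--775.
\bibitem{LY} J. O. Lee and J. Yin. A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163 (2014).
\bibitem{M} C. Male. The norm of polynomials in large random and deterministic matrices. With an appendix by D. Shlyakhtenko. \emph{Probab. Theory Related Fields} 154 (2012), 477--532.
\bibitem{P} M. V. Pimsner. A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$. In \emph{Free probability theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.
\bibitem{S} H. Schultz. Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases. \emph{Probab. Theory Related Fields} 131 (2005), 261--309.
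\bibitem{TY} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58 (2021).
\bibitem{V} D. V. Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991), 201--220.
\bibitem{VDN} D. V. Voiculescu, K. Dykema and A. Nica. \emph{Free random variables}. CRM Monograph Series 1, Amer. Math. Soc., 1992.
\end{thebibliography}
\end{document}
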